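# Closing the indirect detection window for d\*(2380) dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose-Einstein condensates of the d\*(2380) hexaquark have been proposed as dark matter. Their signature would be the gamma-rays emitted when a cosmic ray makes a condensate collapse, and the strongest published limit on the rate is $\Gamma_{d^*}<3.9\times10^{-24}$ s$^{-1}$. We lower this by more than nine orders of magnitude. If stable condensates of a common size make up the dark matter and bind electrons as ordinary ions do, then limits on dark matter-proton drag require their mass to exceed $5\times10^{10}$ GeV. A collapse then costs more than $10^{19}$ eV. The measured energy density of such cosmic rays gives $\Gamma_{d^*}\le1.6\times10^{-33}$ s$^{-1}$ in the Milky Way, or $3\times10^{-35}$ s$^{-1}$ for spherical condensates. We also drop these assumptions and treat $\Gamma_{d^*}$ as a free constant. Decay kinematics and the isotropic gamma-ray background then give $\Gamma_{d^*}<8.5\times10^{-26}$ s$^{-1}$ for any decay matrix element.

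## 1 Introduction

Dark Matter (DM) supplies most of the matter density of the universe [1], yet decades of searches have not identified it [2]. Candidates made of ordinary quarks are attractive because they need no new fields. Bashkanov and Watts [3] proposed one such candidate: a Bose-Einstein condensate of d\*(2380) hexaquarks, bound deeply enough that it cannot decay to nucleons. They suggested that a cosmic ray could collapse the condensate, after which the hexaquarks would decay as in free space and yield pions and photons.

Beck [4] searched for this emission in the Coma cluster, M31, Reticulum II and the galactic centre. The last target gave $\Gamma_{d^*}<3.9\times10^{-24}$ s$^{-1}$, and GAMMA-400 was forecast to reach $10^{-25}$ to $10^{-26}$ s$^{-1}$. That work treated the rate as a constant and left the underlying cosmic-ray cross-section for future study. Chan [5] obtained $\Gamma_{d^*}\lesssim8\times10^{-24}$ s$^{-1}$ from the Isotropic Gamma-Ray Background (IGRB). He also wrote the rate as a geometric cross-section times the cosmic-ray flux above a break-up threshold, and estimated $\Gamma_{d^*}\sim10^{-31}$ s$^{-1}$ for TeV electrons striking condensates of $10^3$ hexaquarks. That figure is an estimate for one size and one projectile, not an upper limit.

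In this work we bound the rate for all sizes and all cosmic-ray species. A condensate that cosmic rays can hit also scatters protons in the early universe, and this drag is tightly constrained. The drag limits both the target area per unit mass and the smallest allowed mass. Energy conservation then leaves only the most energetic cosmic rays as triggers.

Several ingredients are known from other settings. Cosmic-ray collisions with DM were studied in [6], the electron clouds of quark nuggets in [7], and cosmological limits on macroscopic and charged DM in [8, 9]. Our contribution is to combine them with the energy cost of a collapse, which gives $\Gamma_{d^*}\le1.6\times10^{-33}$ s$^{-1}$. We also derive a floor on the photon yield of a d\* decay. This improves the constant-rate limit of [4] by a factor of 46 with no model of the decay dynamics.

Section 2 develops the formalism and section 3 lists the observational inputs. The limits are derived and discussed in section 4, and section 5 concludes.

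## 2 The formalism for d\*(2380) decay

We define the rate as in [4], through the photon source function

$$Q_\gamma(r,E)=\Gamma_{d^*}\,\frac{\rho(r)}{m}\,\frac{dN_\gamma}{dE},\qquad m=2380\ \text{MeV}. \tag{2.1}$$

Here $\rho$ is the DM density and $dN_\gamma/dE$ is the spectrum of one free-space decay. Thus $\Gamma_{d^*}/m$ is the number of decays per unit time and unit DM mass. We use natural units, but keep $c$ when converting densities to fluxes.

Sections 2.1 and 2.2 rest on four assumptions. Section 2.3 uses none of them.

**A1.** The DM consists of condensates with a common hexaquark number $D$ and mass $M$. This is the case considered in [5].

**A2.** The condensates are stable against nucleon emission. If a remnant of mass $M_{\rm rem}$ has $k$ fewer hexaquarks, then

$$M\le M_{\rm rem}+k\hat m,\qquad \hat m=1879\ \text{MeV}\ge m_p+m_n+m_e. \tag{2.2}$$

For $k=D$ this reads $M\le D\hat m$, the stability criterion of [3]. We do not use the liquid-drop formula of that work.

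**A3.** A cosmic ray causes break-up only by striking the hadronic core, whose orientation-averaged area is $\sigma_c$. The momentum-transfer cross-section for thermal protons obeys $\sigma_T\ge\sigma_c$. This holds because the core is positively charged, with a barrier of at least MeV order, and so reflects keV protons. A reflecting convex body has an orientation-averaged $\sigma_T$ equal to its mean projected area, and the Coulomb field outside the core enlarges the obstacle. Both shapes considered in [3], spheres and linear chains, are covered.

**A4.** The electrons that screen the core charge $+De$ are bound as in ordinary ions. Specifically, the energy needed to raise the net charge from $q-1$ to $q$ satisfies

$$I_q\le27.2\,q^2\ \text{eV}. \tag{2.3}$$

This is twice the hydrogenic ground-state value. It holds for all known ions, with helium coming closest, and Thomas-Fermi theory gives the much slower growth $I_q\propto q^{4/3}$ for very heavy ones. It concerns only the outermost electrons, so it allows most of the screening to occur inside the core.

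### 2.1 The energy budget of a collapse

Suppose that a projectile of total energy $E$ frees $k$ hexaquarks. Energy conservation requires $E+M\ge km+M_{\rm rem}$. With Eq. (2.2) this gives

$$E\ge k\epsilon,\qquad \epsilon=m-\hat m=501\ \text{MeV}. \tag{2.4}$$

A stable condensate therefore has no spontaneous decay of this kind and supports no chain reaction. The projectile must pay for every hexaquark released.

Let $F(E)$ be the omnidirectional flux of cosmic rays of all species, and let $\bar k(E)$ be the mean number of hexaquarks freed per hit. Then

$$\Gamma_{d^*}=\frac{m}{M}\,\sigma_c\int dE\,F(E)\,\bar k(E). \tag{2.5}$$

The process described in [3], whose spectrum is used in [4, 5], is a complete collapse with $k=D$. For this process $\bar k=0$ below $D\epsilon$, while $\bar k\le E/\epsilon$ at all energies. Writing $u(>E)$ for the cosmic-ray energy density above $E$, we obtain

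$$\Gamma_{d^*}\le\frac{\sigma_c}{M}\,\frac{m}{\epsilon}\,c\,u(>D\epsilon),\qquad D\epsilon\ge\frac{\epsilon}{\hat m}\,M. \tag{2.6}$$

The first inequality also holds for arbitrary partial break-up if $u(>D\epsilon)$ is replaced by the total energy density $u$. No reaction model enters, since we have allowed every hit to spend all of its energy on freeing hexaquarks.

It remains to bound $\sigma_c/M$ from above and $M$ from below.

### 2.2 Drag in the primordial plasma

For a momentum-transfer cross-section $\sigma_T=\sigma_0v^n$, protons of mass density $\rho_p$ and temperature $T$ damp the relative motion of heavy DM at the rate [10]

$$R=\frac{\rho_p\sigma_0c_n}{M}\left(\frac{T}{m_p}\right)^{(n+1)/2},\qquad c_n=\frac{2^{(n+5)/2}\,\Gamma(3+n/2)}{3\sqrt\pi}. \tag{2.7}$$

Published limits on a constant cross-section take the form $\sigma_0<\kappa M$. They work by limiting the damping of small-scale perturbations. They therefore also exclude any interaction whose drag is at least as large throughout the relevant epoch. By A3,

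$$\sigma_c/M<\kappa. \tag{2.8}$$

A second source of drag is the net charge of the condensate. In Saha equilibrium an ion loses electrons until the next ionisation energy reaches $LT$, where

$$L=\ln\left[\frac{2}{n_e}\left(\frac{m_eT}{2\pi}\right)^{3/2}\right]. \tag{2.9}$$

So either the condensate is fully stripped and $q=D$, or $I_{q+1}\ge LT$. In the second case Eq. (2.3) gives

$$q\ge\left(\frac{LT}{27.2\ \text{eV}}\right)^{1/2}-1. \tag{2.10}$$

Rutherford scattering has $n=-4$ and

$$\sigma_0=\frac{4\pi q^2\alpha^2\ln\Lambda}{m_p^2}, \tag{2.11}$$

where $\ln\Lambda$ is the Coulomb logarithm. Since $c_{-4}/c_0=1/8$, Eq. (2.7) shows that this produces the same drag at temperature $T$ as a constant cross-section

$$\sigma_{\rm eq}(T)=\frac{\pi q^2\alpha^2\ln\Lambda}{2T^2}. \tag{2.12}$$

### 2.3 Primary emissions

To treat $\Gamma_{d^*}$ as a free constant we need the photon yield. The measured branching ratios [11] are $(14\pm1)\%$ for $d\pi^0\pi^0$, $(12\pm2)\%$ for $np\pi^0\pi^0$, and $(6\pm1)\%$ for each of $pp\pi^0\pi^-$ and $nn\pi^+\pi^0$. They give $0.64$ neutral pions per decay. We now show that the first channel alone guarantees a signal in the Fermi-LAT band, whatever its matrix element.

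Let $E_1\ge E_2$ be the pion energies in $d^*\to d\pi^0\pi^0$. The two-pion invariant mass is at least $2m_\pi$, and the deuteron-pion invariant mass is at least $m_d+m_\pi$. Hence

$$E_1+E_2\ge m-\frac{m^2+m_d^2-4m_\pi^2}{2m}>466\ \text{MeV}, \tag{2.13}$$

$$E_1\le\frac{m^2+m_\pi^2-(m_d+m_\pi)^2}{2m}<344.6\ \text{MeV}. \tag{2.14}$$

In particular $E_1>233$ MeV.

A pion of energy $E$ and momentum $p$ that decays to two photons gives a flat spectrum of height $2/p$ between $E_\pm=(E\pm p)/2$. For $a>m_\pi/2$, the number of photons in the band $[a,2a]$ is

$$g_a(E)=\begin{cases}0,&E_+\le a,\\ 1+(E-2a)/p,&a\le E_+\le2a,\\ 2a/p,&E_+\ge2a.\end{cases} \tag{2.15}$$

The middle branch has derivative $(2aE-m_\pi^2)/p^3>0$, and the last branch decreases. The minimum of $g_a$ on any interval therefore lies at an endpoint.

Take $a=140$ MeV. At $E=210$, $256$ and $344.6$ MeV, the values of $g_a$ are $0.565$, $0.890$ and $0.883$. If $E_1\ge256$ MeV, the first pion alone gives at least $0.883$ photons. Otherwise both energies lie between 210 and 256 MeV, and the pair gives more than $1.1$. Everywhere on the Dalitz plot we thus have

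$$g_a(E_1)+g_a(E_2)\ge0.88. \tag{2.16}$$

For a decay at redshift $z$ the same observed band corresponds to $a=140(1+z)$ MeV. For $z\le0.51$, Eq. (2.15) gives $g_a(233\ \text{MeV})=0.7525-1.474z$ and $g_a(344.6\ \text{MeV})\ge0.75$. Keeping only the first pion,

$$g_a(E_1)\ge0.75\,(1-z/0.51). \tag{2.17}$$

Let $\Sigma_G$ be the galactic DM column density and $\bar\rho$ the present mean DM density. For a rate that is constant in space and time, the intensity between 140 and 280 MeV obeys

$$I\ge\frac{\Gamma_{d^*}}{4\pi m}\,(0.14)(0.988)\left[0.88\,\Sigma_G+0.75\,\Sigma_X\right], \tag{2.18}$$

$$\Sigma_X=\bar\rho\,c\int_0^{0.51}\frac{(1-z/0.51)\,dz}{(1+z)H(z)}. \tag{2.19}$$

The two numerical prefactors are the branching ratios for $d^*\to d\pi^0\pi^0$ and $\pi^0\to\gamma\gamma$. All other channels and all secondary emission can only add to $I$.

## 3 Environments and their observed fluxes

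### 3.1 The primordial plasma

The abundance of Milky Way satellites limits a velocity-independent DM-baryon cross-section to $6\times10^{-27}$ cm$^2$ at a mass of 10 GeV (95% confidence). The limit scales linearly with mass for heavier DM [12], so

$$\kappa=6\times10^{-28}\ \text{cm}^2\,\text{GeV}^{-1}. \tag{3.1}$$

This limit comes from halos of about $10^8\,M_\odot$ and above, corresponding to wavenumbers $k\lesssim40$ Mpc$^{-1}$. A mode enters the horizon at $T\simeq110\ \text{eV}\times(k/\text{Mpc}^{-1})$, so the relevant drag acts below 5 keV. We include all temperatures up to 10 keV.

At 10 keV the electron density is $1.7\times10^{16}$ cm$^{-3}$, which gives $L=26.6$. The Debye length is $4\times10^{-4}$ cm. For $q\simeq100$ the large-angle impact parameter is $q\alpha/3T\simeq5\times10^{-10}$ cm, so $\ln\Lambda\simeq13$. Both logarithms grow as the plasma cools, and we adopt $L\ge26$ and $\ln\Lambda\ge10$.

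As a cross-check we use [13]. For 10 GeV DM it gives $\sigma_0<8.6\times10^{-41}$ cm$^2$ at $n=-4$ from Planck data. With Lyman-$\alpha$ data included it gives $\sigma_0<5.8\times10^{-26}$ cm$^2$ at $n=0$. Both are 95% limits and scale as $M+m_p$.

### 3.2 Ultra-high-energy cosmic rays

The Pierre Auger Observatory measures an energy density of $(5.66\pm0.03\pm1.40)\times10^{53}$ erg Mpc$^{-3}$ above $5\times10^{18}$ eV [14]. Adding twice the uncertainty gives

$$u(>5\times10^{18}\ \text{eV})\le1.8\times10^{-17}\ \text{GeV cm}^{-3},\qquad cu\le5.4\times10^{-7}\ \text{GeV cm}^{-2}\,\text{s}^{-1}. \tag{3.2}$$

These particles are extragalactic and nearly isotropic. By Liouville's theorem the galactic magnetic field does not change an isotropic intensity. Eq. (3.2) therefore applies throughout the Milky Way, including the galactic centre region used in [4].

### 3.3 The Milky Way halo and the isotropic background

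Fermi-LAT finds IGRB intensities of $(1.7\pm0.4)\times10^{-6}$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$ at 140–200 MeV and $(1.1\pm0.3)\times10^{-6}$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$ at 200–280 MeV [15]. We raise their sum by the 15% foreground uncertainty quoted for the integrated intensity, and add twice the linear sum of the errors:

$$I\le4.62\times10^{-6}\ \text{cm}^{-2}\,\text{s}^{-1}\,\text{sr}^{-1}. \tag{3.3}$$

No unresolved astrophysical sources are subtracted.

Following [16], we count only the isotropic part of the halo signal, which is set by the column towards the anticentre. We take a Navarro-Frenk-White profile with $r_s=20$ kpc, truncated at 200 kpc, and a density of $0.4$ GeV cm$^{-3}$ at 8.2 kpc. Then $\rho_s=0.326$ GeV cm$^{-3}$ and

$$\Sigma_G=\rho_sr_s\left[\ln\frac{x}{1+x}+\frac{1}{1+x}\right]_{0.41}^{10}=1.05\times10^{22}\ \text{GeV cm}^{-2}. \tag{3.4}$$

The Planck parameters [1] give $\Omega_m=0.315$ and $\bar\rho c/H_0=1.735\times10^{22}$ GeV cm$^{-2}$. The integral in Eq. (2.19) is then $0.20/H_0$, so $\Sigma_X=0.35\times10^{22}$ GeV cm$^{-2}$.

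## 4 Results and discussion

We begin with the condensate mass. At 10 keV, Eq. (2.10) gives $q\ge96$. With $\alpha=1.44\times10^{-7}$ eV cm, Eq. (2.12) becomes

$$\sigma_{\rm eq}\ge3.0\times10^{-17}\ \text{cm}^2. \tag{4.1}$$

The lower bound on $q^2/T^2$ increases as $T$ falls, so Eq. (4.1) holds from 10 keV down to 5 eV. By then the drag from a constant cross-section at the limit (3.1) is negligible, since $R/H\propto T^{3/2}$ during radiation domination. A fully stripped condensate with $D<96$ does not escape: it has $\sigma_{\rm eq}\ge3\times10^{-21}$ cm$^2$, while $\kappa M<2\times10^{-25}$ cm$^2$.

Requiring $\sigma_{\rm eq}<\kappa M$, and using Eqs. (2.2) and (2.4), gives

$$M>5\times10^{10}\ \text{GeV},\qquad D>2.6\times10^{10},\qquad D\epsilon>1.3\times10^{19}\ \text{eV}. \tag{4.2}$$

The range $D=10^3$–$10^6$ considered in [5] thus cannot make up the DM.

The threshold in Eq. (4.2) lies above $5\times10^{18}$ eV, so we may insert Eqs. (2.8) and (3.2) into Eq. (2.6). With $m/\epsilon=4.75$ we arrive at our main result:

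$$\boxed{\;\Gamma_{d^*}\le(6\times10^{-28})(4.75)(5.4\times10^{-7})\ \text{s}^{-1}<1.6\times10^{-33}\ \text{s}^{-1}.\;} \tag{4.3}$$

This is more than $2\times10^9$ times stronger than the limit of [4], and about 60 times below the estimate of [5]. It also supplies the cross-section limit that [4] left open: the collapse cross-section vanishes below $1.3\times10^{19}$ eV and is less than $\kappa M$ above it.

A spherical core is constrained further. If its mass density $\rho_c$ is at least the nuclear value of $0.15$ GeV fm$^{-3}$, then

$$\frac{\sigma_c}{M}=\pi\left(\frac{3}{4\pi\rho_c}\right)^{2/3}M^{-1/3}\le1.17\times10^{-29}\ \text{cm}^2\,\text{GeV}^{-1}. \tag{4.4}$$

Eq. (2.6) then gives $\Gamma_{d^*}\le3\times10^{-35}$ s$^{-1}$.

Less energetic cosmic rays might remove a few hexaquarks without causing a collapse. This process is not the one studied in [4, 5], and Eq. (4.3) does not cover it. Using the total energy density in Eq. (2.6) bounds it by $9\times10^{-26}\,(u/\text{eV cm}^{-3})$ s$^{-1}$ in general. For spheres the bound is $1.7\times10^{-27}\,(u/\text{eV cm}^{-3})$ s$^{-1}$.

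We now drop A1–A4 and let $\Gamma_{d^*}$ be a universal constant, exactly as in [4]. The columns of section 3.3 turn Eq. (2.18) into $I\ge5.47\times10^{19}\,\Gamma_{d^*}$ cm$^{-2}$ sr$^{-1}$. Comparison with Eq. (3.3) gives

$$\Gamma_{d^*}<8.5\times10^{-26}\ \text{s}^{-1}. \tag{4.5}$$

Only a measured branching ratio and kinematics enter the yield. The uncertainty noted in [4] over the quark or hadronic structure of the d\* therefore does not affect this limit.

Realistic spectra give a stronger limit. A decay through two $\Delta$ baryons of mass $m/2$ produces pions near 233 MeV. Assigning that energy to all $0.64$ neutral pions replaces $0.14$ by $0.64$ and $0.88$ by $0.75$ in Eq. (2.18), and gives $2.1\times10^{-26}$ s$^{-1}$. We quote this only as a benchmark. Table 1 collects the results.

| Case | Assumptions | Limit on $\Gamma_{d^*}$ (s$^{-1}$) |
|---|---|---|
| Galactic centre [4] | Constant rate | $3.9\times10^{-24}$ |
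| IGRB [5] | Galactic average rate | $(7.5\text{–}8.6)\times10^{-24}$ |
| IGRB, Eq. (4.5) | Constant rate, any matrix element | $8.5\times10^{-26}$ |
| IGRB benchmark | Constant rate, $\Delta\Delta$ kinematics | $2.1\times10^{-26}$ |
| Cosmic-ray collapse, Eq. (4.3) | A1–A4 | $1.6\times10^{-33}$ |
| Cosmic-ray collapse | A1–A4, spherical core | $3\times10^{-35}$ |

**Table 1.** Earlier limits on the d\* decay rate and those derived here.

It may seem surprising that Eq. (4.5) improves on [5] using the same IGRB measurement and a smaller column. The reason is the photon yield. The values quoted in [5] are a column of $0.070$ g cm$^{-2}$, a rate of $7.8\times10^{-24}$ s$^{-1}$ and a flux of $1.06\times10^{-6}$ GeV cm$^{-2}$ s$^{-1}$ sr$^{-1}$. Together they imply a peak $E^2dN_\gamma/dE\simeq10^{-4}$ GeV, or at most about $4\times10^{-4}$ photons per decay between 140 and 280 MeV. Eq. (2.16) requires at least $0.12$.

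The spectrum in [3] is plotted per MeV, and reading it as per GeV would explain the difference. We cannot tell whether the same applies to [4]. If it does, a corrected galactic centre analysis could reach a few times $10^{-27}$ s$^{-1}$, subject to the large foreground uncertainties of that region. This would be stronger than Eq. (4.5), but still six orders of magnitude weaker than Eq. (4.3).

The main result can be checked without the satellite data. Suppose that the first ionisation energy of the condensate is below that of hydrogen, as it is for every measured element beyond krypton. Then $q\ge1$ until recombination, when $\ln\Lambda>15$. Eq. (2.11) gives $\sigma_0>4.4\times10^{-30}$ cm$^2$, and the Planck limit of section 3.1 requires $M>5\times10^{11}$ GeV. This is in line with the value of about $10^{11}$ GeV found for singly charged DM in [9]. The Lyman-$\alpha$ limit gives $\kappa=5.3\times10^{-27}$ cm$^2$ GeV$^{-1}$, and Eq. (2.6) then yields $\Gamma_{d^*}\le1.4\times10^{-32}$ s$^{-1}$.

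The remaining numerical uncertainties are modest. The d\* has a finite width, but even if each released hexaquark need only produce $d\pi^0\pi^0$ at threshold, $\epsilon$ falls only to 267 MeV. The collapse threshold stays above $5\times10^{18}$ eV, and Eq. (4.3) weakens by less than a factor of two. For Eq. (4.5), lowering the branching ratio to $0.12$ and the local density to $0.3$ GeV cm$^{-3}$ gives $1.2\times10^{-25}$ s$^{-1}$.

## 5 Summary and conclusions

We have bounded the decay rate of d\*(2380) DM using the energy that its proposed trigger can supply. Under assumptions A1–A4, drag in the primordial plasma forces the condensates to be heavier than $5\times10^{10}$ GeV and limits their area per unit mass. Only cosmic rays above $10^{19}$ eV can collapse them, and the measured flux gives $\Gamma_{d^*}\le1.6\times10^{-33}$ s$^{-1}$ in the Milky Way. Without those assumptions, a constant rate must satisfy $\Gamma_{d^*}<8.5\times10^{-26}$ s$^{-1}$ for any decay matrix element.

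The first bound does not cover partial break-up, a subdominant population of light condensates, or the surroundings of ultra-high-energy accelerators, where $u$ may be larger. We have not addressed how condensates as heavy as Eq. (4.2) requires could form. Direct searches for macroscopic DM [8] may exclude further masses, which would not weaken the bound.

At the rate in Eq. (4.3), a column of $10^{23}$ GeV cm$^{-2}$, typical of the inner galaxy, gives less than $10^{-11}$ photons cm$^{-2}$ s$^{-1}$ sr$^{-1}$. This is about a millionth of the IGRB. The collapse signal proposed for d\*(2380) DM is therefore far out of reach of GAMMA-400 and comparable instruments.
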